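\documentclass[10pt, a4paper, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm, amssymb, mathtools, bm, a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theor1}{Theorem 1}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}

\title[Marked chain-order polytopes and block triangular minors]{Marked chain-order polytopes as Newton--Okounkov bodies: a proof by block triangular minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
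Fujita proved that every marked chain-order polytope of the Gelfand--Tsetlin poset of type $A$ is, up to translation, the Newton--Okounkov body of the flag variety for a sequence of partially translated Schubert varieties.
We give a short elementary proof of this theorem.
The inverse of the matrix defining the valuation is built by column operations, and the required lowest terms can be read off from block triangular minors.
The proof uses no crystal bases, pipe dreams, or volume computations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Newton--Okounkov body of a line bundle on a projective variety records the values that a valuation takes on the sections of its powers.
The construction goes back to Okounkov \cite{Oko}, and its general theory is due to Lazarsfeld--Musta\c{t}\u{a} \cite{LM} and Kaveh--Khovanskii \cite{KK}.
For flag varieties it recovers familiar polytopes of representation theory, among them the Gelfand--Tsetlin polytopes (see \cite{Oko, FO}) and the Feigin--Fourier--Littelmann--Vinberg (FFLV) polytopes \cite{FeFL, Kir1}.

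Ardila--Bliem--Salazar \cite{ABS} recognized these two families as the marked order polytopes and the marked chain polytopes of a single poset.
The marked chain-order polytopes $\Delta_{\cC, \cO}(\lambda)$ of Fang--Fourier \cite{FF} and Fang--Fourier--Litza--Pegel \cite{FFLP} interpolate between them.
There is one for each dominant integral weight $\lambda$ and each partition $\cC \sqcup \cO$ of the unmarked elements of the poset.

Let $G/B$ be the flag variety of $G = SL_{n+1}(\CC)$, and $\cL_\lambda$ the line bundle of weight $\lambda$.
Fujita \cite{Fuj} attached to each partition a sequence of partially translated Schubert varieties, and hence a valuation $\nu_{\cC, \cO}^{\rm low}$ (see Section \ref{ss:valuation}).
Our purpose is to give a simpler proof of his main theorem \cite[Theorem 6.1]{Fuj}.

\begin{theor1}[Theorem \ref{t:main}]
Let $\cC \sqcup \cO$ be any partition, $\lambda$ any dominant integral weight, and $\tau$ any nonzero section of $\cL_\lambda$.
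Then $\Delta(G/B, \cL_\lambda, \nu_{\cC, \cO}^{\rm low}, \tau)$ is a translate of $\Delta_{\cC, \cO}(\lambda)$ by an integer vector.
\end{theor1}

The difficulty lies in the values of the Pl\"ucker coordinates.
For $\cO = \emptyset$, Kiritchenko \cite{Kir2} reads them off as diagonal terms in a matrix of independent variables.
For a general partition, the matrix entries are polynomials whose products can cancel in a minor.
The proof in \cite[Section 6.2]{Fuj} therefore follows each Pl\"ucker coordinate through the crystal of a fundamental representation.
It defines a candidate value by a recursion with six cases, and shows that the candidate occurs, that it is lexicographically minimal, and that it lies in the polytope.
It then concludes by the Minkowski decomposition theorem of \cite{FFP} and the volume theorem of \cite{KK}.
Makhlin \cite{Mak} later obtained the same polytopes from Gr\"obner degenerations, starting from a monomial order instead of a sequence of subvarieties.
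He uses pipe dreams to match order ideals with Pl\"ucker coordinates and to construct the order.
See \cite{MM} for types $B$ and $C$, and \cite{FH} for a related construction with polyptych lattices.

We start instead from an upper set of the poset, and prove only that \emph{some} minor has the corresponding value.
This allows a direct induction on the variables.
We invert the matrix that defines the valuation, so that each variable enters through one column operation.
If the new variable does not belong to the upper set, we set it to zero, which merely permutes columns up to sign.
If it does belong, we border a smaller minor by columns in echelon form, which multiplies that minor by a monomial.
In neither case is there any cancellation or minimality to check, and we never have to identify which Pl\"ucker coordinate was found.

This induction (Proposition \ref{p:minor}) is the new ingredient; the surrounding steps are known.
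Multiplying sections of fundamental weights is the strategy of \cite{Kir2, Fuj}, and finishing by a dimension count is usual for sagbi bases \cite{KM, Mak}.
The two poset lemmas in Section \ref{s:poset} go back to Stanley \cite{Sta}, and in this generality to \cite{FFLP, FFP}.
We include their short proofs.
Thus, once the valuation is defined, the only results quoted in the proof of Theorem 1 are the Borel--Weil theorem and the classical count of Gelfand--Tsetlin patterns.

Sections \ref{s:flag}, \ref{s:poset}, and \ref{s:NO} introduce the line bundles, the polytopes, and the valuation, respectively.
Section \ref{s:main} contains the precise form of Theorem 1, its consequence for toric degenerations, and its proof.

\section{Preliminaries on flag varieties}\label{s:flag}

Let $B$ be the group of upper triangular matrices in $G = SL_{n+1}(\CC)$, and put $N \coloneqq n(n+1)/2$.
For $1 \leq c \leq n$, the fundamental weight $\varpi_c$ is the character $b \mapsto b_{1,1} \cdots b_{c,c}$ of $B$.
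We write characters additively and set $P_+ \coloneqq \sum_c \ZZ_{\geq 0} \varpi_c$.
For $\lambda = \sum_c \lambda_c \varpi_c \in P_+$, put $\lambda_{\geq c} \coloneqq \lambda_c + \cdots + \lambda_n$ and $\lambda_{\geq n+1} \coloneqq 0$.
The line bundle $\cL_\lambda$ has the space of sections
\[H^0(G/B, \cL_\lambda) = \{\sigma \in \CC[G] \mid \sigma(gb) = \lambda(b) \sigma(g) \text{ for } g \in G,\ b \in B\}.\]
Sections multiply as functions on $G$, and $\cL_\lambda^{\otimes m} = \cL_{m\lambda}$.
The Borel--Weil theorem \cite[Corollary 8.1.26]{Kum} identifies this space with the dual of the irreducible module $V(\lambda)$ of highest weight $\lambda$.

A \emph{top $r$-minor} of a matrix is a minor on its first $r$ rows and any $r$ columns; for $r = 0$ it is $1$.
Let $J$ be the antidiagonal permutation matrix of size $n+1$.

\begin{lem}\label{l:sections}
For $1 \leq r \leq n$, each top $r$-minor of $J g^{-1}$, as a function of $g \in G$, is a section of $\cL_{\varpi_{n+1-r}}$.
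\end{lem}

\begin{proof}
Up to sign, it is a minor on the last $r$ rows of $g^{-1}$.
Replacing $g$ by $gb$ multiplies these rows on the left by the lower right $r \times r$ block of $b^{-1}$.
Since $\det b = 1$, this block has determinant $\varpi_{n+1-r}(b)$.
\end{proof}

\section{Marked chain-order polytopes}\label{s:poset}

The \emph{Gelfand--Tsetlin poset} is $\Pi \coloneqq \{(j, i) \in \ZZ^2 \mid j \geq 1,\ i \geq 0,\ i + j \leq n+1\}$, ordered by
\[(j, i) \preceq (j', i') \iff j \leq j' \ \text{ and } \ i + j \leq i' + j'.\]
We say that $(j, i)$ lies in row $j$ and on antidiagonal $i + j$.
The elements $(j, 0)$ are \emph{marked}, and a weight $\lambda \in P_+$ gives $(j, 0)$ the marking $\lambda_{\geq n+2-j}$.
Let $Q$ be the set of the $N$ unmarked elements; $(j, i) \in Q$ is written $q_j^{(i)}$ in \cite{Fuj}.
From now on, a partition $Q = \cC \sqcup \cO$ is fixed.

\begin{defi}[\cite{FF, FFLP}]
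Extend each $x \in \RR^Q$ to $\Pi$ by the marking.
The \emph{marked chain-order polytope} $\Delta_{\cC, \cO}(\lambda) \subseteq \RR^Q$ is cut out by $x_p \geq 0$ for $p \in \cC$, and by
\begin{equation}\label{eq:chain}
x_a + x_{p_1} + \cdots + x_{p_m} \leq x_b
\end{equation}
for all chains $a \prec p_1 \prec \cdots \prec p_m \prec b$ in $\Pi$ with $m \geq 0$, $p_1, \ldots, p_m \in \cC$, and $a, b \notin \cC$.
\end{defi}

This is a rational polytope inside $[0, \lambda_{\geq 1}]^Q$, and $\Delta_{\cC, \cO}(m\lambda) = m \Delta_{\cC, \cO}(\lambda)$ for $m \geq 1$.

A \emph{pattern} for $\lambda$ is an order-preserving map $y \colon \Pi \to \ZZ$ extending the marking.
The cover relations $(j, i-1) \prec (j, i) \prec (j+1, i-1)$ give the usual interlacing inequalities, so by Gelfand--Tsetlin \cite{GT} there are exactly $\dim V(\lambda)$ patterns.
For any map $y \colon \Pi \to \ZZ$, define its \emph{transfer} $\phi(y) \in \ZZ^Q$ by
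\[\phi(y)_p \coloneqq y_p \quad (p \in \cO), \qquad \phi(y)_p \coloneqq y_p - \max_{p' \prec p} y_{p'} \quad (p \in \cC).\]

\begin{lem}[{see \cite[Theorem 2.1 and Corollary 2.5]{FFLP}}]\label{l:transfer}
The map $\phi$ is a bijection from the set of patterns for $\lambda$ onto $\Delta_{\cC, \cO}(\lambda) \cap \ZZ^Q$.
In particular, the latter set has $\dim V(\lambda)$ elements.
\end{lem}

\begin{proof}
Solving upward in $\Pi$, we see that each $x \in \ZZ^Q$ equals $\phi(y)$ for a unique $y \colon \Pi \to \ZZ$ extending the marking.
We must show that $y$ preserves the order if and only if $x \in \Delta_{\cC, \cO}(\lambda)$.
If $y$ preserves the order, then $x_p \geq 0$ on $\cC$.
Moreover, \eqref{eq:chain} follows by summing $x_{p_s} \leq y_{p_s} - y_{p_{s-1}}$, where $p_0 = a$, and using $y_{p_m} \leq y_b$.

Conversely, let $x \in \Delta_{\cC, \cO}(\lambda)$ and $p \prec b$.
If $b \in \cC$, then $y_p \leq y_b$ because $x_b \geq 0$.
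If $b \notin \cC$, descend from $p$ through elements attaining the maximum in the definition of $\phi$, stopping at the first element $a \notin \cC$ (possibly $a = p$).
This writes $y_p$ as the left side of an inequality \eqref{eq:chain}, so $y_p \leq x_b = y_b$.
\end{proof}

For $0 \leq r \leq n$, let $\Pi_r$ consist of the first $r$ rows of $\Pi$, marked elements included.
It is a lower set of $\Pi$.
For $F \subseteq \Pi$, let $\min F$ be its set of minimal elements, and define (cf.\ \cite{Mak})
\[\chi(F) \coloneqq \text{the indicator vector of } (\cO \cap F) \cup (\cC \cap \min F) \text{ in } \ZZ^Q.\]
Finally, let ${\bm d}_\lambda \in \ZZ^Q$ have the coordinate $\lambda_{\geq n+2-j}$ at $(j, i) \in \cO$, and $0$ on $\cC$.

\begin{lem}[cf.\ \cite{Sta, FFP}]\label{l:levels}
Every $x \in \Delta_{\cC, \cO}(\lambda) \cap \ZZ^Q$ can be written as $x = {\bm d}_\lambda + \sum_s \chi(F_s)$, where each $F_s$ is an upper set of some $\Pi_{r_s}$ with $F_s \subseteq Q$ and $1 \leq r_s \leq n$, and where $\sum_s \varpi_{n+1-r_s} = \lambda$.
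\end{lem}

\begin{proof}
Write $x = \phi(y)$ for a pattern $y$, and consider the upper sets $U_s \coloneqq \{p \in \Pi \mid y_p \geq s\}$ for $1 \leq s \leq \lambda_{\geq 1}$.
An element $p \in Q$ lies in $y_p$ of them, and is minimal in $y_p - \max_{p' \prec p} y_{p'}$ of them.
Hence $x = \sum_s \chi(U_s)$.

Define $r_s$ by the condition that $(j, 0) \in U_s$ exactly for $j > r_s$.
Then $r_s = n+1-c$ for the $\lambda_c$ values of $s$ with $\lambda_{\geq c+1} < s \leq \lambda_{\geq c}$.
The set $F_s \coloneqq U_s \cap \Pi_{r_s}$ has no marked element, and $U_s$ contains all rows $j > r_s$.
So $\chi(U_s) - \chi(F_s)$ is the indicator vector of $\cO \setminus \Pi_{r_s}$.
These indicator vectors add up to ${\bm d}_\lambda$.
\end{proof}

\section{Newton--Okounkov bodies}\label{s:NO}

\subsection{Lowest term valuations}

For a nonzero $f \in \CC[t_1, \ldots, t_N]$, let $\nu(f) \in \ZZ^N$ be the lexicographically smallest exponent occurring in $f$, where the exponent of $t_1$ is compared first.
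We have $\nu(ff') = \nu(f) + \nu(f')$, so $\nu$ extends to nonzero rational functions.
Polynomials with distinct values of $\nu$ are linearly independent.

\begin{defi}[see \cite{KK, LM}]
Let $X$ be a projective variety with function field $\CC(t_1, \ldots, t_N)$, and $\tau$ a nonzero section of a line bundle $\cL$ on $X$.
Put
\[S(X, \cL, \nu, \tau) \coloneqq \{(m, \nu(\sigma/\tau^m)) \mid m \geq 1,\ 0 \neq \sigma \in H^0(X, \cL^{\otimes m})\}.\]
The \emph{Newton--Okounkov body} $\Delta(X, \cL, \nu, \tau)$ is the set of ${\bm a} \in \RR^N$ such that $(1, {\bm a})$ lies in the closed cone generated by this semigroup.
\end{defi}

\subsection{The valuation attached to a partition}\label{ss:valuation}

List $Q$ as $q_1, \ldots, q_N$ by increasing antidiagonal, and within an antidiagonal by increasing row:
\[(1, 1),\ (1, 2), (2, 1),\ (1, 3), (2, 2), (3, 1),\ \ldots,\ (n, 1).\]
This identifies $\RR^Q$ with $\RR^N$.
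The second coordinates $i_k$ of the $q_k$ form the reduced word $(1, 2, 1, 3, 2, 1, \ldots)$ of the longest element of the Weyl group.
For $q_k = (j, i)$, let $\Omega_k$ be the identity matrix with its block in rows and columns $i, i+1$ replaced by
\begin{equation}\label{eq:blocks}
\begin{pmatrix} 1 & 0 \\ t_k & 1 \end{pmatrix} \quad \text{if } q_k \in \cO, \qquad
\begin{pmatrix} -t_k & -1 \\ 1 & 0 \end{pmatrix} \quad \text{if } q_k \in \cC.
\end{equation}
In the notation of \cite{Fuj}, these are $\exp(t_k f_i)$ and $\overline{s}_i \exp(t_k f_i)$.
Put $\Omega(t_1, \ldots, t_N) \coloneqq \Omega_1 \cdots \Omega_N$.

The $t_k$ are coordinates on an open chart of the Bott--Samelson variety of our reduced word, so $t \mapsto \Omega(t) B$ is a birational morphism $\CC^N \to G/B$ (see \cite[Section 2.2]{Bri}).
It identifies $\CC(G/B)$ with $\CC(t_1, \ldots, t_N)$.
By definition, the valuation $\nu_{\cC, \cO}^{\rm low}$ of \cite[Section 5.2]{Fuj} is $\nu$ under this identification.

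\begin{rem}
We recall the geometric meaning of this valuation.
Let $X_k$ be the translate of the Schubert variety $X(s_{i_{k+1}} \cdots s_{i_N})$ by $(\Omega_1 \cdots \Omega_k)|_{t = 0}$.
As above, the subspace $\{t_1 = \cdots = t_k = 0\}$ maps birationally to $X_k$.
Schubert varieties are normal \cite[Section 2.1]{Bri}, so the local ring of $X_{k-1}$ along $X_k$ is a discrete valuation ring of $\CC(t_k, \ldots, t_N)$.
It is dominated by $\CC[t_k, \ldots, t_N]_{(t_k)}$, and hence equal to it.
Thus $\nu_{\cC, \cO}^{\rm low}$ counts successive orders of vanishing along $G/B = X_0 \supsetneq \cdots \supsetneq X_N$, with local equations $t_1, \ldots, t_N$.
\end{rem}

\section{Main result}\label{s:main}

\subsection{Statement and an application}

If $\sigma$ is a nonzero section, then $\sigma \circ \Omega$ is a nonzero polynomial.
For $\lambda \in P_+$, set
\[\Gamma_\lambda \coloneqq \{\nu(\sigma \circ \Omega) \mid 0 \neq \sigma \in H^0(G/B, \cL_\lambda)\}.\]

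\begin{thm}[{\cite[Theorem 6.1 and Corollary 6.2]{Fuj}}]\label{t:main}
Let $Q = \cC \sqcup \cO$ be any partition, and $\lambda \in P_+$.
\begin{enumerate}
\item[{\rm (1)}] We have $\Gamma_\lambda = (\Delta_{\cC, \cO}(\lambda) - {\bm d}_\lambda) \cap \ZZ^N$.
This set is the Minkowski sum of the sets $\Gamma_{\varpi_c}$, each taken $\lambda_c$ times.
\item[{\rm (2)}] For every nonzero $\tau \in H^0(G/B, \cL_\lambda)$,
\[\Delta(G/B, \cL_\lambda, \nu_{\cC, \cO}^{\rm low}, \tau) = \Delta_{\cC, \cO}(\lambda) - {\bm d}_\lambda - \nu(\tau \circ \Omega).\]
\end{enumerate}
\end{thm}

Before proving this, we recover the toric degenerations of \cite[Theorem 6.3]{Fuj}, by the same appeal to Anderson's theorem as there.

\begin{cor}
If all $\lambda_c$ are positive, then $G/B$ degenerates flatly to the normal projective toric variety of $\Delta_{\cC, \cO}(\lambda)$.
\end{cor}

\begin{proof}
By part (1) for the weights $m\lambda$, the semigroup $S = S(G/B, \cL_\lambda, \nu_{\cC, \cO}^{\rm low}, \tau)$ is generated in degree one, and consists of all nonzero lattice points of the cone over an integer translate of $\Delta_{\cC, \cO}(\lambda)$.
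So this polytope is integral, and its normal toric variety is $\operatorname{Proj} \CC[S \cup \{0\}]$.
By \cite[Theorem 1]{And}, a projective variety degenerates flatly to $\operatorname{Proj}$ of the algebra of the value semigroup of a very ample linear system, provided that this semigroup is finitely generated.
This applies because $\cL_\lambda$ is very ample.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

For $1 \leq k \leq N+1$, put
\[Q_k \coloneqq \{q_k, \ldots, q_N\}, \qquad M_k \coloneqq J (\Omega_k \cdots \Omega_N)^{-1}.\]
Thus $M_{N+1} = J$ and $M_1 = J \Omega^{-1}$, and $M_k$ has entries in $\CC[t_k, \ldots, t_N]$.
If $k \leq N$ and $q_k = (j, i)$, then by \eqref{eq:blocks} we obtain $M_k = M_{k+1} \Omega_k^{-1}$ from $M_{k+1}$ by the following operation on columns $i$ and $i+1$:
\begin{equation}\label{eq:operation}
({\bm v}, {\bm w}) \longmapsto
\begin{cases}
({\bm v} - t_k {\bm w},\ {\bm w}) & \text{if } q_k \in \cO, \\
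(-{\bm w},\ {\bm v} - t_k {\bm w}) & \text{if } q_k \in \cC.
\end{cases}
\end{equation}
Call the leftmost nonzero entry of a row its \emph{pivot}.
Let $z_{k, h}$ be the product of the variables $t_m$ for which $q_m \in \cO \cap Q_k$ lies in row $h$.
For the next lemma only, we put $q_{N+1} \coloneqq (1, n+1)$.

\begin{lem}\label{l:pivot}
Let $1 \leq k \leq N+1$, $q_k = (j, i)$, and $\ell \coloneqq i + j$.
For $1 \leq h < \ell$, the pivot of row $h$ of $M_k$ is $\pm z_{k, h}$.
It lies in column $\ell + 1 - h$ if $h < j$, and in column $\ell - h$ if $h \geq j$.
\end{lem}

\begin{proof}
This holds for $M_{N+1} = J$, and we descend on $k$.
Note that $q_{k+1}$ is $(j+1, i-1)$ if $i > 1$, and $(1, \ell)$ if $i = 1$.
Either way, for $h < \ell$ the pivot of row $h$ of $M_{k+1}$ lies in column $\ell + 1 - h$ if $h \leq j$, and in column $\ell - h$ if $h > j$.
For $h \neq j$, this column is neither $i$ nor $i+1$, so \eqref{eq:operation} preserves the pivot and its position; also $z_{k, h} = z_{k+1, h}$.
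In row $j$, the entries in columns $i, i+1$ are $(0, z)$ with $z = \pm z_{k+1, j}$.
They become
\begin{equation}\label{eq:rowj}
(-t_k z,\ z) \quad \text{if } q_k \in \cO, \qquad (-z,\ -t_k z) \quad \text{if } q_k \in \cC.
\end{equation}
The new pivot is therefore $\pm z_{k, j}$, in column $i = \ell - j$.
\end{proof}

\begin{prop}\label{p:minor}
Let $1 \leq k \leq N+1$ and $0 \leq r \leq n$.
If $F$ is an upper set of $\Pi_r$ with $F \subseteq Q_k$, then $M_k$ has a nonzero top $r$-minor $D$ with $\nu(D) = \chi(F)$.
\end{prop}

\begin{proof}
We descend on $k$, treating all $r$ and $F$ at once.
If $k = N+1$, then $F = \emptyset$, and $J$ has a top $r$-minor equal to $\pm 1$.
Now let $k \leq N$, $q_k = (j, i)$, and $\ell \coloneqq i + j$.

\smallskip
\emph{Case 1: $q_k \notin F$.}
By induction, $M_{k+1}$ has a top $r$-minor $D'$ with $\nu(D') = \chi(F)$.
At $t_k = 0$, the operation \eqref{eq:operation} is a signed permutation of columns.
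Hence some top $r$-minor $D$ of $M_k$ is congruent to $\pm D'$ modulo $t_k$.
A monomial divisible by $t_k$ is lexicographically larger than any monomial in $t_{k+1}, \ldots, t_N$, so $\nu(D) = \nu(D')$.

\smallskip
\emph{Case 2: $q_k \in F$.}
Then $j \leq r$.
Also $r < \ell$, since otherwise $F$ would contain the marked element $(r, 0) \succeq q_k$.
Let $F' \coloneqq F \cap \Pi_{j-1}$, an upper set of $\Pi_{j-1}$.
Every element of $Q_k$ in rows $j, \ldots, r$ is $\succeq q_k$, so $F \setminus F'$ consists of exactly these elements.
The elements of $F'$ lie on antidiagonals greater than $\ell$, so none of them is $\preceq q_k$.
Hence $\min F = \min F' \cup \{q_k\}$, and
\begin{equation}\label{eq:chi}
\chi(F) = \chi(F') + \nu(t_k\, z_{k+1, j}\, z_{k+1, j+1} \cdots z_{k+1, r}).
\end{equation}
By Case 1, $M_k$ has a top $(j-1)$-minor $\det A$ with $\nu(\det A) = \chi(F')$.

Let ${\bm b}_j$ be the column ${\bm v} - t_k {\bm w}$ of $M_k$ produced by \eqref{eq:operation}.
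For $j < h \leq r$, let ${\bm b}_h$ be column $\ell - h$ of $M_k$.
By Lemma \ref{l:pivot}, the first $h - 1$ entries of ${\bm b}_h$ vanish for all $j \leq h \leq r$.
Its $h$-th entry is $\pm z_{k+1, h}$ for $h > j$ by the same lemma, and $\pm t_k z_{k+1, j}$ for $h = j$ by \eqref{eq:rowj}.
Take the columns of $M_k$ used in $A$, followed by ${\bm b}_j, \ldots, {\bm b}_r$.
On the first $r$ rows they form the matrix
\[\begin{pmatrix}
A & 0 & 0 & \cdots & 0 \\
\ast & \pm t_k z_{k+1, j} & 0 & \cdots & 0 \\
\ast & \ast & \pm z_{k+1, j+1} & \cdots & 0 \\
\vdots & \vdots & \vdots & \ddots & \vdots \\
\ast & \ast & \ast & \cdots & \pm z_{k+1, r}
\end{pmatrix}.\]
Its determinant is nonzero, so the chosen columns are distinct and the determinant is a top $r$-minor of $M_k$ up to sign.
By \eqref{eq:chi}, its value under $\nu$ is $\chi(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
(1) Let $x$ be a lattice point of $\Delta_{\cC, \cO}(\lambda)$, and write $x - {\bm d}_\lambda = \sum_s \chi(F_s)$ as in Lemma \ref{l:levels}.
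Proposition \ref{p:minor} for $k = 1$ and Lemma \ref{l:sections} give $\chi(F_s) \in \Gamma_{\varpi_{n+1-r_s}}$.
Since values add when sections are multiplied,
\[(\Delta_{\cC, \cO}(\lambda) - {\bm d}_\lambda) \cap \ZZ^N \ \subseteq\ \sum_{c = 1}^n (\underbrace{\Gamma_{\varpi_c} + \cdots + \Gamma_{\varpi_c}}_{\lambda_c}) \ \subseteq\ \Gamma_\lambda.\]
The left side has $\dim V(\lambda)$ elements by Lemma \ref{l:transfer}.
The right side has at most $\dim H^0(G/B, \cL_\lambda) = \dim V(\lambda)$ elements, because sections with distinct values are linearly independent.
So both inclusions are equalities.

(2) Put $R \coloneqq \Delta_{\cC, \cO}(\lambda) - {\bm d}_\lambda - \nu(\tau \circ \Omega)$.
A nonzero section $\sigma$ of $\cL_{m\lambda}$ satisfies $\nu_{\cC, \cO}^{\rm low}(\sigma/\tau^m) = \nu(\sigma \circ \Omega) - m \nu(\tau \circ \Omega)$, and ${\bm d}_{m\lambda} = m {\bm d}_\lambda$.
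Part (1) for the weights $m\lambda$ therefore gives
\[S(G/B, \cL_\lambda, \nu_{\cC, \cO}^{\rm low}, \tau) = \{(m, {\bm a}) \mid m \geq 1,\ {\bm a} \in mR \cap \ZZ^N\}.\]
As $R$ is a rational polytope, its rational points are dense in it.
Hence the closed cone generated by this set is the cone over $\{1\} \times R$, and the Newton--Okounkov body is $R$.
\end{proof}

\begin{ex}
Let $n = 3$ and $\cC = \{q_5, q_6\}$.
For the upper set $F = \{q_3, q_4, q_5\}$ of $\Pi_2$, we have $\chi(F) = \nu(t_3 t_4)$.
The first two rows of $M_3$ and of $M_1$ are, respectively,
\[\begin{pmatrix} 0 & 0 & -t_4 & 1 \\ t_3 & -1 & -t_5 & 0 \end{pmatrix}
\quad \text{and} \quad
\begin{pmatrix} -t_1 t_2 t_4 & t_2 t_4 & -t_4 & 1 \\ t_3 + t_1 - t_1 t_2 t_5 & t_2 t_5 - 1 & -t_5 & 0 \end{pmatrix}.\]
At $k = 3$ we are in Case 2, with $F' = \{q_4\}$ and $A = (-t_4)$.
Adjoining the first column gives the minor $t_3 t_4$ of $M_3$.
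Two applications of Case 1 carry it to the minor $t_3 t_4 + t_1 t_4$ of $M_1$, whose lowest term is still $t_3 t_4$.
\end{ex}

\end{document}
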